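\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A $(3+\eps)$-approximation algorithm for correlation clustering in every $\ell^p$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized $(3+\eps)$-approximation algorithm for correlation clustering on complete graphs under the $\ell^p$ norm of the node disagreements, for every $p\in[1,\infty]$.
For $1<p<\infty$, the best guarantee known before was $5$ \citep{kalhan2019}.
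We also prove that any partition with the fewest disagreements in total is a $4$-approximation for all monotone symmetric norms at once, and that this factor is exact.
A single partition with factor $4+\eps$ for all these norms can be computed in deterministic polynomial time, where the previous factor was $63.3$ \citep{cao2025all}.
\end{abstract}

\section{INTRODUCTION}

In correlation clustering \citep{bansal2004}, every pair of nodes is marked as similar or dissimilar, and the nodes are to be partitioned into any number of clusters.
A pair is in disagreement with a partition if it is similar and separated, or dissimilar and joined.
Counting these pairs at each node gives the \emph{disagreement vector} of the partition.
The classical problem is to minimize its $\ell^1$ norm.
Since a small total does not by itself protect individual nodes, \citet{puleo2016} propose to minimize other norms, in particular the $\ell^p$ norms.
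The case $p=\infty$ is min max correlation clustering.

\citet{kalhan2019} obtain a $5$-approximation for every $p$ by rounding a linear program (LP).
For $p=\infty$, \citet{heidrich2024} reduce the factor to $4$, and \citet{cao2025minmax} reduce it to $3$.
Both arguments use that the optimal value bounds the disagreement of every single node, which forces certain pairs together and others apart.
For finite $p$, no comparably strong bound is available, and \citet{heidrich2024} leave guarantees for other objectives open.

Our first contribution is a decomposition of the graph that does not depend on the norm.
We run a local search in which joining a dissimilar pair is very cheap.
Every part of the resulting partition is dense, in the sense that each node is similar to a constant fraction of its part.
We show that intersecting an arbitrary partition with these parts increases every monotone symmetric norm of its disagreement vector by a factor of at most $3+\eps$.

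Our second contribution is an approximation scheme for clustering one dense part.
Together with the decomposition, it yields a $(3+\eps)$-approximation for every $\ell^p$ norm and every ordered norm (Theorem~\ref{thm:main} and Corollary~\ref{cor:norms}).
To our knowledge, this is the first guarantee below $5$ for any fixed $p$ with $1<p<\infty$.

Our third contribution concerns one partition for all norms.
We show that every optimal solution of the classical problem is a $4$-approximation for every monotone symmetric norm, and that $4$ cannot be replaced by a smaller constant (Corollary~\ref{cor:l1} and Example~\ref{ex:four}).
Thus, the total number of disagreements does protect individual nodes once it is minimized exactly.
An approximate local optimum suffices for the factor $4+\eps$ and can be found in polynomial time (Corollary~\ref{cor:all}).
The best simultaneous guarantee so far was $63.3$ \citep{cao2025all}.

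Section~\ref{sec:related} reviews earlier results and the techniques we borrow, and Section~\ref{sec:problem} fixes notation.
Section~\ref{sec:stable} develops the decomposition.
Sections~\ref{sec:three} and~\ref{sec:four} prove the two approximation guarantees, and Section~\ref{sec:conclusion} lists what remains open.

\section{RELATED WORK}\label{sec:related}

For the $\ell^1$ norm, \citet{bansal2004} give the first constant factor approximation, and \citet{ailon2008} give a combinatorial $3$-approximation.
The best factors come from the cluster LP \citep{cao2024cluster}, most recently $1.387$ \citep{garcia2026}.

For local objectives, \citet{puleo2016} obtain the factor $48$, \citet{charikar2017} the factor $7$, and \citet{kalhan2019} the factor $5$.
The last guarantee holds at each node relative to the LP and thus applies to all monotone norms.
\citet{davies2023} initiate the study of combinatorial algorithms for $p=\infty$, which leads to the factors $4$ and $3$ mentioned above.
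\citet{davies2024} discover that one partition can approximate all $\ell^p$ norms within a constant factor.
\citet{cao2025all} lower this constant from $6348$ to $63.3$ and extend the result to all monotone symmetric norms.
Both construct a fractional solution and apply the rounding of \citet{kalhan2019}.

Our approach draws on three other lines of work.
Local search by inserting whole clusters is due to \citet{cohen2024}, who show that its local optima are $2$-approximations for the $\ell^1$ norm and implement it by sampling.
The objective that weights similar and dissimilar pairs by $1-\lambda$ and $\lambda$ is studied by \citet{veldt2018}.
The combination of exhaustive sampling and linear programming for dense instances is due to \citet{arora1999}.
\citet{giotis2006} and \citet{karpinski2009} turn additive into multiplicative guarantees for the $\ell^1$ norm with a fixed number of clusters, the latter by fixing the clear-cut nodes first.
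What we add is the analysis of local optima under arbitrary symmetric norms, their use as a decomposition, and a dense approximation scheme for convex functions of the node disagreements.

\section{CORRELATION CLUSTERING WITH NORM OBJECTIVES}\label{sec:problem}

An instance is a graph $G=(V,E)$ with $n$ nodes whose edges are the similar pairs.
All other pairs are dissimilar.
We write $N_v$ for the set consisting of $v$ and its neighbors, and $\vol(X)=\sum_{v\in X}|N_v|$.
The cluster of a partition $\Pi$ that contains $v$ is $[v]_\Pi$.
We write $t_+=\max\{t,0\}$.
Throughout, $\eps\in(0,1]$ is a rational constant.

\begin{definition}
The \emph{disagreement vector} $c^\Pi$ of a partition $\Pi$ has the entries $c^\Pi_v=|[v]_\Pi\sd N_v|$.
A partition $\Pi$ of $V$ is an \emph{$\alpha$-approximation} for a norm if $\|c^\Pi\|\le\alpha\|c^\Gamma\|$ for every partition $\Gamma$ of $V$.
\end{definition}

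A norm is \emph{monotone} if $0\le x\le y$ implies $\|x\|\le\|y\|$, and \emph{symmetric} if it is invariant under permutations of the coordinates.
For $x\in\mathbb{R}^V_{\ge0}$ and real $k\in[0,n]$, let
\[
\tp_k(x)=\max\Bigl\{\sum_v\omega_vx_v \Bigm| \omega\in[0,1]^V,\ \sum_v\omega_v=k\Bigr\}.
\]
For integer $k$, this is the sum of the $k$ largest entries.
An \emph{ordered norm} is a non-zero combination $\sum_{k=1}^n\beta_k\tp_k$ with $\beta\ge0$.
For non-negative vectors, we write $x\preceq y$ if $\tp_k(x)\le\tp_k(y)$ for all $k$.
This transitive relation, weak majorization, has the following standard properties \citep{marshall2011}.
\begin{enumerate}
\item[(M1)] If $x\le y$, or if no entry of $x$ exceeds the mean of $y$, then $x\preceq y$.
\item[(M2)] If $x\preceq\alpha z$ and $y\preceq\beta z$, then $x+y\preceq(\alpha+\beta)z$.
\item[(M3)] If $x\preceq y$ holds on each block of a partition of the coordinates, then $x\preceq y$.
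\item[(M4)] If $x\preceq y$, then $\|x\|\le\|y\|$ for every monotone symmetric norm, and $\sum_v\psi(x_v)\le\sum_v\psi(y_v)$ for every convex non-decreasing function $\psi$.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
Let $x,y\in\mathbb{R}^V_{\ge0}$ and $m\in[0,n]$.
If no entry of $x$ exceeds $M$, and $\sum_vx_v\le Mm\le\tp_m(y)$, then $x\preceq y$.
\end{lemma}

\begin{proof}
The function $k\mapsto\tp_k(y)$ is concave, non-decreasing and zero at zero.
Hence $\tp_k(y)\ge M\min\{k,m\}\ge\tp_k(x)$ for all $k$.
\end{proof}

\section{STABLE PARTITIONS}\label{sec:stable}

We now define the local optima on which both algorithms are built.
Let $\lambda\in(0,\frac12]$ be such that $1/\lambda$ is an integer.
Give every edge the weight $w_{uv}=1-\lambda$ and every other pair of distinct nodes the weight $w_{uv}=-\lambda$.
Put $w_{vv}=0$ and $w(v,X)=\sum_{u\in X}w_{uv}$.
Let $\Phi_\lambda(\Pi)$ be the total weight of the unordered pairs joined by $\Pi$.

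For $K\in\Pi\cup\{\emptyset\}$ and $X\subseteq V\setminus K$, \emph{moving $X$ to $K$} means removing the nodes of $X$ from their clusters and making $K\cup X$ a cluster.
The \emph{gain} $\gamma(X,K)$ is the resulting change of $\Phi_\lambda$.

\begin{definition}\label{def:stable}
Let $\eta\in[0,1]$.
A partition $\Pi$ of $V$ is \emph{$(\lambda,\eta)$-stable} if, for every $K\in\Pi\cup\{\emptyset\}$,
\begin{enumerate}
\item[(a)] $\gamma(\{v\},K)\le0$ for all $v\in V\setminus K$, and
\item[(b)] $\gamma(X,K)\le\eta\vol(X)$ for all $X\subseteq V\setminus K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dense}
If $R$ is a cluster of a $(\lambda,\eta)$-stable partition, then $|N_v\cap R|\ge\lambda|R|$ for all $v\in R$.
\end{lemma}

\begin{proof}
By (a), $0\le-\gamma(\{v\},\emptyset)=w(v,R)=|N_v\cap R|-1-\lambda(|R|-1)$.
\end{proof}

The next lemma is the main structural statement.
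It says that a stable partition splits a cluster of another partition only if the nodes of that cluster already have many disagreements.

\begin{lemma}\label{lem:split}
Let $\Pi$ be $(\lambda,\eta)$-stable with $\lambda+2\eta<1$.
Let $\Gamma$ be any partition of $V$, and let $a_v=|[v]_\Gamma\setminus[v]_\Pi|$.
Then
\[
a\preceq\alpha\,c^\Gamma\qquad\text{with}\qquad\alpha=\frac{2(1+\eta)}{1-\lambda-2\eta}.
\]
\end{lemma}

\begin{proof}
By (M3), it suffices to consider one cluster $C\in\Gamma$.
Let $s=|C|$, $d=c^\Gamma$, and
\[
A=\sum_{v\in C}a_v,\qquad B=\sum_{v\in C}\frac{a_v}{s}\,d_v.
\]
The partition $\Pi$ separates $A/2$ pairs of $C$.
Let $F$ be the number of these pairs that are not edges.
Then the separated pairs have total weight $(1-\lambda)A/2-F$.

For $K\in\Pi$, put $t_K=|K\cap C|$ and $r_K=|K\setminus C|$, and consider moving $C\setminus K$ to $K$.
This joins all separated pairs of $C$.
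In addition, a moved node $v$ from a cluster $K'$ is joined with $K\setminus C$ and separated from $K'\setminus C$.
We have $w(v,K\setminus C)\ge-\lambda r_K$ and $w(v,K'\setminus C)\le|N_v\setminus C|-\lambda r_{K'}$.
Stability therefore gives
\begin{equation}\label{eq:move}
\frac{1-\lambda}{2}A-F-\sum_{v\in C\setminus K}|N_v\setminus C|+\lambda\sum_{K'\in\Pi}t_{K'}(r_{K'}-r_K)\ \le\ \eta\vol(C\setminus K).
\end{equation}
We average \eqref{eq:move} over $K$ with the weights $t_K/s$.
The last sum on the left cancels, as $\sum_{K,K'}t_Kt_{K'}(r_{K'}-r_K)=0$.
A node $v\in C$ belongs to $C\setminus K$ with total weight $a_v/s$, and $|N_v|\le s+d_v$.
Thus,
\begin{equation}\label{eq:average}
\frac{1-\lambda}{2}A\ \le\ F+\sum_{v\in C}\frac{a_v}{s}|N_v\setminus C|+\eta(A+B).
\end{equation}
If $\Pi$ separates $u,v\in C$, then $a_u+a_v\ge s$.
Hence $F\le\sum_{v\in C}\frac{a_v}{s}|C\setminus N_v|$.
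Since $d_v=|C\setminus N_v|+|N_v\setminus C|$, the right side of \eqref{eq:average} is at most $B+\eta(A+B)$.
This yields $A\le\alpha B$.

Finally, the weights $a_v/s$ lie in $[0,1]$ and sum to $m=A/s$.
On $C$, we thus have $\tp_m(\alpha d)\ge\alpha B\ge A=sm$, and Lemma~\ref{lem:criterion} applies with $M=s$.
\end{proof}

Let $\Gamma\wedge\Pi$ be the partition in which the cluster of $v$ is $[v]_\Gamma\cap[v]_\Pi$.

\begin{corollary}\label{cor:meet}
If $\lambda\le\frac16$ and $\Pi$ is $(\lambda,\lambda)$-stable, then $c^{\Gamma\wedge\Pi}\preceq(3+16\lambda)\,c^\Gamma$ for every partition $\Gamma$ of $V$.
\end{corollary}

\begin{proof}
We have $c^{\Gamma\wedge\Pi}\le c^\Gamma+a$ and $2(1+\lambda)/(1-3\lambda)\le2+16\lambda$.
Apply Lemma~\ref{lem:split} and (M2).
\end{proof}

\subsection{Computing a stable partition}

Condition (b) involves exponentially many sets.
However, a set that violates it is dense, so that the relevant part of it lies in a constant number of neighborhoods.
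There, it can be approximated by exhaustive sampling in the manner of \citet{arora1999}.

\begin{theorem}\label{thm:compute}
Let $\eta>0$ be rational.
Given any partition $\Pi_0$ of $V$, a $(\lambda,\eta)$-stable partition $\Pi$ with $\Phi_\lambda(\Pi)\ge\Phi_\lambda(\Pi_0)$ can be computed deterministically in time $n^{\mathrm{poly}(1/\lambda,1/\eta)}$.
\end{theorem}

\begin{proof}
The values of $\Phi_\lambda$ are multiples of $\lambda$ in $[-n^2,n^2]$.
Hence, it suffices to give a search that finds a move of positive gain whenever the current partition is not stable.
We repeat it until it fails.
Moves of single nodes are checked directly.
So assume that (a) holds and that $\gamma(X,K)>\eta\vol(X)$ for some $K$ and $X$.
Let $s=|X|$.

For $u,v\notin K$, let $h_v=\gamma(\{v\},K)\le0$.
Let $W_{uv}=w_{uv}$ if $u$ and $v$ are currently in the same cluster, and $W_{uv}=w_{uv}/2$ otherwise.
For every $Y\subseteq V\setminus K$,
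\[
\gamma(Y,K)=f(\one_Y),\qquad\text{where}\quad f(y)=h^\top y+y^\top Wy.
\]
Indeed, a joined pair within $Y$ stays joined but is subtracted twice in $h^\top\one_Y$, and a separated pair within $Y$ becomes joined.

From $|W_{uv}|\le1$, we get $\vol(X)<s^2/\eta$.
Moreover, $W_{uv}\le1-\lambda/2$ if $u\in N_v$, and $W_{uv}\le-\lambda/2$ otherwise.
Thus $0<f(\one_X)\le\vol(X)-\lambda s^2/2$.
It follows that $f(\one_X)>\beta s^2$ with $\beta=\eta\lambda/2$.

Draw $b=\lceil12/\beta\rceil$ nodes $u_1,\dots,u_b$ independently and uniformly from $X$, and let $U=\bigcup_iN_{u_i}\setminus K$.
As $h\le0$ and $W$ is positive only on edges,
\begin{equation}\label{eq:loss}
f(\one_X)-f(\one_{X\cap U})\le2\sum_{v\in X\setminus U}|N_v\cap X|.
\end{equation}
A node $v\in X$ with $|N_v\cap X|=qs$ is missed by $U$ with probability $(1-q)^b$, and $q(1-q)^b\le1/b$.
So the right side of \eqref{eq:loss} has expectation at most $2s^2/b$.
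The expectation of $|U|$ is at most $b\vol(X)/s<bs/\eta$.
By Markov's inequality, there is an outcome in which neither quantity exceeds three times its bound.
For this outcome, $z=\one_{X\cap U}$ satisfies
\[
f(z)>\beta s^2/2\ge\beta'|U|^2,\qquad\text{where}\quad\beta'=\beta\eta^2/(18b^2).
\]

From now on, restrict $h$, $W$ and all vectors to $U$.
Let $\Delta=\beta'|U|^2/2$ and $t=\lceil4/\beta'^2\rceil$.
Draw $t$ nodes independently and uniformly from $X\cap U$, and let $g$ be $|X\cap U|/t$ times the sum of their columns of $W$.
The vector $g$ has mean $Wz$, and each entry has variance at most $|U|^2/t$.
Hence, some outcome satisfies $\|g-Wz\|_1\le|U|^2/\sqrt t\le\Delta$.
For this $g$, consider the LP
\[
\max\bigl\{(h+g)^\top y \bigm| y\in[0,1]^U,\ \|g-Wy\|_1\le\Delta\bigr\}.
\]
On feasible points, its objective differs from $f$ by at most $\Delta$, and $z$ is feasible.
So an optimal solution $y$ has $f(y)\ge f(z)-2\Delta>0$.
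As $W$ has a zero diagonal, $f$ is affine in each coordinate.
We can thus round the coordinates of $y$ to $0$ or $1$, one at a time, without decreasing $f$.
This gives a move of positive gain.

The search tries all $n^{O(b+t)}$ choices of $K$, of $u_1,\dots,u_b$, of the number $|X\cap U|$ and of the $t$ columns.
\end{proof}

\section{DENSE SETS AND $(3+\eps)$-APPROXIMATION}\label{sec:three}

By Corollary~\ref{cor:meet}, we may cluster each part of a stable partition separately.
This section shows how to do so almost optimally.
Fix $R\subseteq V$ with $r=|R|$ and $|N_v\cap R|\ge\lambda r$ for all $v\in R$.
For a partition $\Gamma$ of $R$, the vector $c^\Gamma$ is indexed by $R$ and still counts the edges that leave $R$.
We use the constants
\[
\tau=\eps/8,\qquad\theta=\tau\lambda/2,\qquad\rho=\tau\theta/8,\qquad L=\lfloor1/\theta\rfloor.
\]
A \emph{labeling} $\chi\colon R\to\{0,\dots,L\}$ describes the partition in which the nodes with label $0$ are singletons and every other non-empty label class is a cluster.
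We write $c^\chi$ for its disagreement vector.

Sampling from $R$ causes an error proportional to $r$ at every node, which is too much if the disagreements are small.
We therefore reduce the number of undecided nodes to the order of the mean disagreement.
To recognize the other nodes, we compare neighborhoods by their symmetric difference, as \citet{heidrich2024} do.

\begin{lemma}\label{lem:list}
One can compute in time $n^{O(L)}$ a list of pairs $(Z,\chi_0)$, with $Z\subseteq R$ and $\chi_0\colon R\setminus Z\to\{1,\dots,L\}$, that has the following property.
For every partition $\Gamma$ of $R$, with $\mu$ the mean of $c^\Gamma$, there are a pair in the list and a labeling $\chi$ that extends $\chi_0$ such that
\[
|Z|\le2\mu/\rho^2\qquad\text{and}\qquad c^\chi\preceq(1+\tau)^2c^\Gamma.
\]
\end{lemma}

\begin{proof}
The list contains the pair with $Z=R$.
In addition, for all $j\le L$ and $u_1,\dots,u_j\in R$, we form the sets
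\[
A_i=\{v\in R\mid|N_v\sd N_{u_i}|\le2\rho r\}.
\]
If they are disjoint, we add the pair with $Z=R\setminus\bigcup_iA_i$ and $\chi_0=i$ on $A_i$.

Let $C_1,\dots,C_j$ be the clusters of $\Gamma$ of size at least $\theta r$, so that $j\le L$.
Give $C_i$ the label $i$ and all other nodes the label $0$.
Let $c'$ be the disagreement vector of this labeling.
A node with label $0$ has at least $(\lambda-\theta)r\ge\lambda r/2$ neighbors outside its cluster in $\Gamma$.
Its disagreement is thus at least $\lambda r/2$ both before and after the change, and it grows by at most $\theta r$.
Hence $c'\le(1+\tau)c^\Gamma$, and the mean $\mu'$ of $c'$ is at most $2\mu$.
If $\mu'\ge\rho^2r$, the pair with $Z=R$ has the required property.

Otherwise, the set $H=\{v\in R\mid c'_v>\rho r\}$ satisfies $|H|\le\mu'/\rho<\rho r$, and it contains all nodes with label $0$.
Choose $u_i\in C_i\setminus H$ for each $i$.
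By the triangle inequality, $C_i\setminus H\subseteq A_i$, and
\begin{equation}\label{eq:close}
|N_v\sd C_i|\le3\rho r\qquad\text{for all }v\in A_i.
\end{equation}
As $|C_i\sd C_{i'}|\ge2\theta r>6\rho r$ for $i\ne i'$, the sets $A_i$ are disjoint.
Consequently, both $Z$ and $Y=\bigcup_i(A_i\setminus C_i)$ are subsets of $H$.
In particular, $|Z|\le2\mu/\rho^2$.

Obtain $\chi$ by giving the label $i$ to all of $A_i$, for every $i$.
Only the nodes in $Y$ change their label.
For $v\in A_i\setminus C_i$, inequality \eqref{eq:close} gives
\[
c^\chi_v\le3\rho r+|Y|\le4\rho r\qquad\text{and}\qquad c'_v\ge|N_v\cap C_i|\ge\theta r/2=4\rho r/\tau.
\]
For $u\in R\setminus Y$, let $x_u$ be the number of $v\in Y$ such that $\{u,v\}$ is in disagreement with $\chi$.
On $Y$, let $x=0$.
Then $c^\chi\le c'+x$.
No entry of $x$ exceeds $|Y|\le4\rho r$, and $\sum_ux_u\le4\rho r|Y|\le\tp_{|Y|}(\tau c')$.
By Lemma~\ref{lem:criterion}, $x\preceq\tau c'$.
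Thus $c^\chi\preceq(1+\tau)c'\preceq(1+\tau)^2c^\Gamma$.
\end{proof}

A \emph{penalty} is a convex non-decreasing function $\psi\colon\mathbb{R}_{\ge0}\to\mathbb{R}_{\ge0}$ with $\psi(0)=0$ that can be evaluated in polynomial time.
Every penalty satisfies
\begin{equation}\label{eq:scale}
\psi(t/\kappa)\le\psi(t)/\kappa\qquad\text{for all }\kappa\ge1.
\end{equation}
By \eqref{eq:scale}, a small relative error in evaluating $\psi$ can be absorbed into $\eps$ below.

\begin{theorem}\label{thm:dense}
For every penalty $\psi$, a randomized algorithm computes in time $n^{\mathrm{poly}(1/\lambda,1/\eps)}$ a partition $\Lambda$ of $R$ such that, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:dense}
\sum_{v\in R}\psi\Bigl(\frac{c^\Lambda_v}{1+\eps}\Bigr)\le\sum_{v\in R}\psi(c^\Gamma_v)\qquad\text{for all partitions $\Gamma$ of $R$.}
\end{equation}
\end{theorem}

\begin{proof}
The algorithm generates candidates for each pair in the list of Lemma~\ref{lem:list} and returns a candidate that minimizes the left side of \eqref{eq:dense}.
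Let $\Gamma$ minimize the right side, with value $\Psi$.
We analyze the pair $(Z,\chi_0)$ that the lemma provides for $\Gamma$, with its labeling $\chi$.
By (M4), $\sum_v\psi(c^\chi_v/(1+\tau)^2)\le\Psi$.
Put
\[
\xi=\tau\rho^2/6,\qquad\Delta=\xi|Z|,\qquad t=\lceil2\xi^{-2}\ln(8rL/\tau)\rceil.
\]
Then $3\Delta\le\tau\mu$ and $2rL\exp(-\xi^2t/2)\le\tau/4$.
If $|Z|\le t$, all extensions of $\chi_0$ are candidates, and $\chi$ satisfies \eqref{eq:dense}.
So assume $|Z|>t$.

Encode a labeling by indicator variables $y_{ui}$.
Let $\sigma_{uv}$ be $-1$ for edges, $0$ for $u=v$, and $1$ otherwise.
The disagreement of a node $v$ with label $i$ is the affine function
\[
f_{v0}(y)=|N_v|-1,\qquad f_{vi}(y)=|N_v|-1+\sum_{u\in R}\sigma_{uv}y_{ui}\quad(i\ge1).
\]
Draw $t$ nodes independently and uniformly from $Z$, and try all of the at most $(L+1)^t$ ways to label them.
Each way gives an estimate $g_{vi}$ of $f_{vi}$, in which the sum over $R\setminus Z$ is computed from $\chi_0$ and the sum over $Z$ is replaced by $|Z|/t$ times the sum over the sample.
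Consider the way that agrees with $\chi$.
By Hoeffding's inequality, with probability at least $1-\tau/4$, all $g_{vi}$ are within $\Delta$ of the values of $f_{vi}$ at $\chi$.
We condition on this event.

Let $q_{vi}=(g_{vi}-\Delta)_+$.
Over all $y\ge0$ that agree with $\chi_0$ outside $Z$ and satisfy $\sum_iy_{vi}=1$ for all $v$, solve the LP
\[
\min\ \sum_{v,i}y_{vi}\,\psi\Bigl(\frac{q_{vi}}{(1+\tau)^2}\Bigr)\qquad\text{subject to}\quad|f_{vi}(y)-g_{vi}|\le\Delta\quad\text{for all }v,i.
\]
The labeling $\chi$ is feasible and has $q_{v\chi(v)}\le c^\chi_v$.
So the optimal value is at most $\Psi$.
From an optimal $y$, generate a candidate $\chi'$ by giving each node $v$ the label $i$ with probability $y_{vi}$, independently.

By Markov's inequality, the LP objective at $\chi'$ is at most $(1+\tau)\Psi$ with probability at least $\tau/(1+\tau)\ge\tau/2$.
By Hoeffding's inequality and $|Z|>t$, the probability that rounding changes some $f_{vi}$ by more than $\Delta$ is at most $\tau/4$.
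Write $q_v=q_{v\chi'(v)}$ and $\kappa=(1+\tau)^3$.
Using \eqref{eq:scale}, we obtain with probability at least $\tau/4$ that
\[
\sum_v\psi(q_v/\kappa)\le\Psi\qquad\text{and}\qquad c^{\chi'}_v\le q_v+3\Delta\le q_v+\tau\mu\quad\text{for all }v.
\]
Jensen's inequality gives $r\psi(\mu)\le\Psi$.
Hence, by convexity,
\[
\sum_v\psi\Bigl(\frac{c^{\chi'}_v}{\kappa+\tau}\Bigr)\le\frac{\kappa}{\kappa+\tau}\sum_v\psi(q_v/\kappa)+\frac{\tau}{\kappa+\tau}\,r\psi(\mu)\le\Psi.
\]
As $\kappa+\tau\le1+8\tau=1+\eps$, this candidate satisfies \eqref{eq:dense}.
One trial succeeds with probability at least $\tau/8$, so $O(\tau^{-1}\log n)$ independent trials suffice.
The running time follows from $(L+1)^t\le n^{\mathrm{poly}(1/\lambda,1/\eps)}$.
\end{proof}

\begin{theorem}\label{thm:main}
For every graph and every penalty $\psi$, a randomized algorithm computes in time $n^{\mathrm{poly}(1/\eps)}$ a partition $\Lambda$ of $V$ such that, with probability at least $1-1/n$,
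\[
\sum_{v\in V}\psi\Bigl(\frac{c^\Lambda_v}{3+\eps}\Bigr)\le\sum_{v\in V}\psi(c^\Gamma_v)\qquad\text{for all partitions $\Gamma$ of $V$.}
\]
\end{theorem}

\begin{proof}
Let $\lambda=1/\lceil32/\eps\rceil$ and $\alpha=3+\eps/2$.
Compute a $(\lambda,\lambda)$-stable partition $\Pi$ by Theorem~\ref{thm:compute}.
By Lemma~\ref{lem:dense}, Theorem~\ref{thm:dense} applies to every $R\in\Pi$.
We apply it with the accuracy $\eps/7$ and the penalty $t\mapsto\psi(t/\alpha)$, and let $\Lambda$ be the union of the resulting partitions.
All calls succeed with probability at least $1-1/n$.
Since $\Gamma\wedge\Pi$ partitions every $R\in\Pi$, Corollary~\ref{cor:meet} and (M4) then give
\[
\sum_v\psi\Bigl(\frac{c^\Lambda_v}{\alpha(1+\eps/7)}\Bigr)\le\sum_v\psi\Bigl(\frac{c^{\Gamma\wedge\Pi}_v}{\alpha}\Bigr)\le\sum_v\psi(c^\Gamma_v).
\]
Finally, $\alpha(1+\eps/7)\le3+\eps$.
\end{proof}

\begin{corollary}\label{cor:norms}
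For every $\ell^p$ norm with $p\in[1,\infty]$, and for every ordered norm, a $(3+\eps)$-approximation can be computed with probability at least $1-1/n$ in time $n^{\mathrm{poly}(1/\eps)}$.
\end{corollary}

\begin{proof}
It suffices to obtain the factor $3+O(\eps)$.
For $p\le\eps^{-1}\ln n$, take $\psi(t)=t^p$.
For larger $p$, the $\ell^p$ norm is within a factor $e^\eps$ of the ordered norm $\tp_1$.

For an ordered norm $\sum_k\beta_k\tp_k$, we guess thresholds, following \citet{chakrabarty2019}.
At the loss of a factor $1+\eps$, we round each $k$ up so that only $k=n$ and the numbers $k=\lfloor(1+\eps)^j\rfloor$ occur.
Let $d$ be an optimal disagreement vector.
For these $k$, let $t_k$ be the $k$-th largest entry of $d$, rounded up to a power of $1+\eps$ if it is positive.
This monotone sequence has $O(\eps^{-1}\log n)$ terms and possible values, so we can try all $n^{O(1/\eps)}$ possibilities and keep the best result.
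Recall that $\tp_k(x)=\min_{t\ge0}\bigl(kt+\sum_v(x_v-t)_+\bigr)$, with the minimum attained at the $k$-th largest entry.
For $\psi(t)=\sum_k\beta_k(t-t_k)_+$, Theorem~\ref{thm:main} thus gives
\[
\frac{\|c^\Lambda\|}{3+\eps}\le\sum_k\beta_kkt_k+\sum_v\psi\Bigl(\frac{c^\Lambda_v}{3+\eps}\Bigr)\le\sum_k\beta_kkt_k+\sum_v\psi(d_v)\le(1+\eps)\|d\|.\qedhere
\]
\end{proof}

\section{ONE PARTITION FOR ALL NORMS}\label{sec:four}

For $\lambda=\frac12$, the local search minimizes the total number of disagreements, since
\begin{equation}\label{eq:l1}
\|c^\Pi\|_1=2|E|-4\Phi_{1/2}(\Pi).
\end{equation}
In this case, a stable partition needs no further refinement.
We analyze the insertion move of \citet{cohen2024}.
Instead of summing its gain over all clusters, we use it to show that each cluster of any partition is close to a cluster of the stable one.

\begin{theorem}\label{thm:all}
Let $0\le\zeta\le\frac1{20}$, let $\Pi$ be $(\frac12,\zeta^2)$-stable, and let $\Gamma$ be any partition of $V$.
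For all $C\in\Gamma$ and $v\in C$,
\[
c^\Pi_v\le c^\Gamma_v+\frac{3+12\zeta}{|C|}\sum_{u\in C}c^\Gamma_u.
\]
Consequently, $c^\Pi\preceq(4+12\zeta)\,c^\Gamma$.
\end{theorem}

\begin{proof}
Let $s=|C|$, let $\mu$ be the mean of $c^\Gamma$ on $C$, and let $\gamma=\gamma(C,\emptyset)$.
Let $K\in\Pi$ minimize $\delta=|C\sd K|$.
For $u\in C$, put $a_u=|C\setminus[u]_\Pi|$ and $r_u=|[u]_\Pi\setminus C|$.
Let $f_u$ be the number of non-neighbors of $u$ in $C\setminus[u]_\Pi$, and let $e_u$ be the number of neighbors of $u$ in $[u]_\Pi\setminus C$.
Making $C$ a cluster joins the separated pairs of $C$ and separates each $u\in C$ from $[u]_\Pi\setminus C$.
Hence,
\[
4\gamma=\sum_{u\in C}(a_u-2f_u-4e_u+2r_u).
\]
We have $\delta\le a_u+r_u$, $e_u\le r_u$ and $e_u+f_u\le c^\Gamma_u$.
Therefore,
\begin{equation}\label{eq:delta}
s\delta\le4\gamma+\sum_{u\in C}(2f_u+4e_u-r_u)\le4\gamma+3s\mu.
\end{equation}

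We bound $\gamma$ in two ways.
By condition (b), $\gamma\le\zeta^2\vol(C)\le\zeta^2s(s+\mu)$.
For the second bound, name the clusters of $\Pi$.
The move can be carried out by renaming only the $\delta$ nodes of $C\sd K$: those in $C\setminus K$ receive the name of $K$, and those in $K\setminus C$ receive one new name.
Let $o_u$ and $o'_u$ be the old and the new name of $u$.
Then $\gamma$ is the sum of the gains of these $\delta$ changes, each applied alone to $\Pi$, plus
\[
\sum_{\{u,v\}\subseteq C\sd K}w_{uv}\bigl(\one[o'_u=o'_v]-\one[o'_u=o_v]-\one[o_u=o'_v]+\one[o_u=o_v]\bigr).
\]
The single gains are non-positive by condition (a), and each term of this sum is at most $1$.
So $\gamma\le\delta^2/2$.
As a minimum is at most the geometric mean, the two bounds give
\[
4\gamma\le\min\{2\delta^2,4\zeta^2s^2\}+4\zeta^2s\mu\le3\zeta s\delta+4\zeta^2s\mu.
\]
With \eqref{eq:delta}, we obtain
\[
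\delta\le\frac{3+4\zeta^2}{1-3\zeta}\,\mu\le(3+12\zeta)\mu.
\]

Now let $v\in C$.
If $v\notin K$, moving $v$ to $K$ changes its disagreement by $-2\gamma(\{v\},K)\ge0$.
Whether or not $v\in K$, we thus have
\[
c^\Pi_v\le|N_v\sd(K\cup\{v\})|\le|N_v\sd K|\le c^\Gamma_v+\delta.
\]
This proves the first claim.
The second follows from (M1)--(M3).
\end{proof}

\begin{corollary}\label{cor:l1}
Every partition that minimizes the total number of disagreements is a $4$-approximation for every monotone symmetric norm.
\end{corollary}

\begin{proof}
By \eqref{eq:l1}, such a partition is $(\frac12,0)$-stable.
Apply Theorem~\ref{thm:all} and (M4).
\end{proof}

\begin{corollary}\label{cor:all}
Given any partition $\Pi_0$ of $V$, one can compute deterministically in time $n^{\mathrm{poly}(1/\eps)}$ a partition $\Pi$ with $\|c^\Pi\|_1\le\|c^{\Pi_0}\|_1$ that is a $(4+\eps)$-approximation for all monotone symmetric norms simultaneously.
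\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:compute} and~\ref{thm:all}, for $\zeta=\eps/20$, with \eqref{eq:l1} and (M4).
\end{proof}

In particular, the output of any algorithm for the $\ell^1$ norm can be made $(4+\eps)$-approximate for all these norms without weakening its own guarantee.

\subsection{Limits of simultaneous approximation}

Example~\ref{ex:four} shows that the factor in Corollary~\ref{cor:l1} is exact.
Example~\ref{ex:star} shows that no choice of partition achieves a simultaneous factor below $2$.

\begin{example}\label{ex:four}
Take a node $v$, sets $T_1,\dots,T_4$ of $m$ nodes each, and sets $R_1,\dots,R_4$ of $m+1$ nodes each, all disjoint.
Make each $T_i\cup R_i$ a clique, make $T_1\cup T_2\cup T_3$ a clique, and connect $v$ to all nodes of $T_1\cup\dots\cup T_4$.
Let $\Pi$ consist of $\{v\}$ and the four sets $T_i\cup R_i$.

We show that $\Pi$ is optimal for the $\ell^1$ norm by a fractional packing of triangles \citep[cf.][]{ailon2008}.
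Consider the triples $(x,t,u)$ in which $x\in R_i$, $t\in T_i$, and $u$ is a neighbor of $t$ outside $T_i\cup R_i$.
Each induces a path, so every partition disagrees with at least one of its three pairs.
The partition $\Pi$ disagrees only with $\{t,u\}$.
Give the triple the weight $1/(m+1)$ if $u=v$, and $1/(2m+2)$ otherwise.
The triples that contain a pair $\{t,u\}$ have total weight exactly $1$.
For a pair $\{x,t\}$, this total is at most $2m/(2m+2)+1/(m+1)=1$, and for a pair $\{x,u\}$, it is at most $m/(m+1)$.
So the sum of all weights is a lower bound on the number of disagreements, and $\Pi$ attains it.

We have $c^\Pi_v=4m$.
In contrast, the partition with the clusters $T_1\cup T_2\cup T_3\cup\{v\}$, $R_1$, $R_2$, $R_3$ and $T_4\cup R_4$ has maximum disagreement $m+1$.
The ratio tends to $4$.
\end{example}

\begin{example}\label{ex:star}
Consider a star with $m$ leaves, the usual example for the tension between norms \citep{davies2024}.
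The partition into singletons has $\ell^1$ norm $2m$.
A partition that joins the center with $t$ leaves has $\ell^1$ norm at least $t(t-1)$.
So any constant factor approximation for $\ell^1$ has $t=O(\sqrt m)$, and the center has disagreement $m-O(\sqrt m)$.
The choice $t=\lfloor m/2\rfloor$, with all other leaves as singletons, gives maximum disagreement $\lceil m/2\rceil$.
\end{example}

\section{CONCLUSION}\label{sec:conclusion}

Local optima of a sum over pairs control every monotone symmetric norm of the disagreement vector.
With equal weights, they are themselves $(4+\eps)$-approximations for all these norms.
With a small weight on dissimilar pairs, they reduce the problem to dense sets, which gives the factor $3+\eps$ for every $\ell^p$ norm and every ordered norm.

For $p=1$ and $p=\infty$ taken alone, our results do not improve on the specialized algorithms.
In particular, we do not obtain the factor $2$ for the min max objective that the experiments of \citet{heidrich2024} suggest.
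The best simultaneous factor lies between $2$ and $4$, and by Example~\ref{ex:four}, going below $4$ requires more than minimizing the total number of disagreements.
Our running times are polynomial for fixed $\eps$ but not practical.
It would be useful to know whether the sampling methods of \citet{cohen2024} can compute stable partitions in nearly linear time.

\end{document}
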